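\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\hg}{\widehat g}
\newcommand{\w}{{\bf w}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{\bf On the exact range of validity of the reduced models for Bose-Einstein condensates in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aftalion and Helffer gave sufficient conditions for the Gross-Pitaevskii energy of a rotating condensate in a deep optical lattice to reduce to a longitudinal or to a transverse model. We give necessary and sufficient conditions for both reductions, with two-sided error estimates which are uniform in the rotation and in the number of sites. In the Thomas-Fermi regime we compute the rotation speed at which the longitudinal model breaks down, by means of a sharp inequality in the lowest Landau level. We also show that the ground state need not have the period of the lattice.
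\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The physical setting}
A deep one-dimensional optical lattice cuts a condensate into a row of disks. Such a system is usually studied by freezing either its transverse profile or its profile in each well. Our purpose is to decide exactly when these simplifications give the correct ground state energy.

We work in the framework of Aftalion and Helffer \cite{AH}. Let $\T_N=\R/NT\mathbb Z$ and $r^2=x^2+y^2$. The ground state energy $E$ is the minimum, under the constraint $\|\Psi\|_2=1$, of
\[
Q(\Psi)=\int_{\R^2\times\T_N}\Big(\tfrac12|\nabla\Psi-i\Omega(-y,x,0)\Psi|^2+\tfrac12(\omega^2-\Omega^2)r^2|\Psi|^2+\frac{\w(z)}{\ep^2}|\Psi|^2+g|\Psi|^4\Big).
\]
Here $\omega>0$ is the transverse trapping frequency, $\Omega\in[0,\omega[$ the rotation speed, $g>0$ the coupling constant and $N\ge1$ the number of sites.

\begin{assumption}
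The function $\w$ is smooth, even and $T$-periodic, with $\w(0)=0$, $\w''(0)>0$ and $\w>0$ outside $T\mathbb Z$. Moreover $0<\ep\le\ep_0$, where $\ep_0$ is small and depends only on $\w$.
\end{assumption}

No relation between the parameters is assumed. Unless otherwise stated, the positive constants $c,C$ depend only on $\w$. We write $X\approx Y$ for $cY\le X\le CY$. Limits are taken along arbitrary sequences of parameters $(\ep,g,\omega,\Omega,N)$, and $X\sim Y$ means $X/Y\to1$. We set
\[
\delta=\omega-\Omega,\qquad \hg=\frac{g\omega}{2\pi},\qquad G=\frac{\hg}{N\sqrt\ep}.
\]

\subsection{The reduced functionals}
Let $\lambda_1$ be the lowest eigenvalue of $H_z=-\frac12\partial_z^2+\ep^{-2}\w$ on $\T_N$, and let $\Pi$ be the projector on its first $N$ eigenfunctions. For $g=0$ the ground state energy is $\omega+\lambda_1$. We subtract it and put
\[
F(\Psi)=Q(\Psi)-(\omega+\lambda_1)\|\Psi\|_2^2,\qquad e=E-\omega-\lambda_1 .
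\]
We compare $e$ with the minimum of $F$ over three classes of normalized states.
\begin{itemize}
\item The states $(\omega/\pi)^{1/2}e^{-\omega r^2/2}\phi(z)$ give the longitudinal model (A), with minimum
\[
e_A=\min_{\|\phi\|_2=1}\big(\langle\phi,(H_z-\lambda_1)\phi\rangle+\hg\|\phi\|_4^4\big).
\]
From now on $\phi$ is the positive minimizer. Its interaction energy, peak mean field and chemical potential are
\[
I_A=\hg\|\phi\|_4^4,\qquad \kappa=\hg\|\phi\|_\infty^2,\qquad \mu_A=\lambda_1+e_A+I_A .
\]
\item The states with $\Pi\Psi=\Psi$ give the transverse model (B), with minimum $e_B$. We denote by $I_B$ the quartic term of a minimizer.
\item The states $f(x+iy,z)e^{-\omega r^2/2}$, with $f$ holomorphic in its first variable, form the lowest Landau level. For given $(\ep,\hg,N)$ their minimum depends only on $\delta$, and it makes sense for all $\delta>0$ (see \eqref{F}). We call it $e_L(\delta)$.
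\end{itemize}
Clearly $e\le e_L(\delta)\le e_A$ and $e\le e_B$. The critical value of $\delta$ is
\[
\delta_c=\delta_c(\ep,\hg,N):=\inf\{\delta>0:\ e_L(\delta)=e_A\}.
\]

The reduced energies of \cite{AH} are $m_A=\lambda_1+e_A$ and $m_B=\omega+e_B$. The main results of that paper follow from its Theorems 4.1 and 6.1. These state that, for fixed $N$ and $\ep\to0$,
\begin{align}
E&=\omega+m_A(1+o(1))&&\text{if } m_A\ll\delta\ \text{ and }\ g\,\omega\, m_A\,\delta^{-3/2}\ll1,\label{AHA}\\
E&=\lambda_1+m_B(1+o(1))&&\text{if } \ep\, m_B\ll1\ \text{ and }\ g\,m_B\,\ep^{1/2}\ll1.\label{AHB}
\end{align}
The projection method used there, and here, comes from Aftalion and Blanc \cite{AB}, who treated fast rotation without a lattice. In two dimensions, Nguyen and Rougerie \cite{NR} added an elliptic estimate to it and justified the restriction to the lowest Landau level in the full natural range. The limiting two-dimensional energy is studied further in \cite{DS}. For harmonic traps, rates of dimension reduction are investigated numerically in \cite{BG}, and the time-dependent problem with strong interaction is treated in \cite{BLM}. For the lattice problem we know of no improvement of \eqref{AHA} or \eqref{AHB}, and of no converse.

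\subsection{Main results}
\subsubsection{Size of the reduced energies}
The following estimates translate our criteria into conditions on the parameters.
\begin{proposition}\label{size}
We have
\[
e_A\approx I_A\approx\kappa\approx\min\big(G,\,G^{2/3}\ep^{-1/3}\big)+G\ep^{1/2},\qquad
e_B\approx I_B\approx\min\big(G,\sqrt{G\delta}\,\big).
\]
\end{proposition}
In Case (A), bounded $\ep G$ is the Weak Interaction regime and $\ep G\to\infty$ is the Thomas-Fermi regime.

\subsubsection{Case (A): the longitudinal model}
\begin{theorem}\label{thA}~
\begin{enumerate}
\item[(i)] We have $\frac12I_A\le\delta_c\le(2-\sqrt2)\kappa$, hence $\delta_c\approx e_A$. If $\ep G\to\infty$, then
\[
\delta_c\sim(2-\sqrt2)\,\kappa\sim\Big(1-\frac1{\sqrt2}\Big)\mu_A .
\]
\item[(ii)] If $\delta\ge\delta_c$, then $\dfrac{e_A-e}{e_A}\approx\dfrac{e_A}{\omega}$.
\item[(iii)] We have $e\sim e_A$ if and only if
\[
(Aa)\quad e_A/\omega\to0\qquad\text{and}\qquad(Ab)\quad\liminf\delta/\delta_c\ge1 .
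\]
\end{enumerate}
\end{theorem}

\subsubsection{Case (B): the transverse model}
\begin{theorem}\label{thB}
For all values of the parameters,
\[
\frac{e_B-e}{e_B}\approx\min(1,\ep\,e_B).
\]
In particular, $e\sim e_B$ if and only if $\ep\min(G,\sqrt{G\delta})\to0$.
\end{theorem}

\subsubsection{Consequences}
These theorems measure the error against $e_A$ and $e_B$, which can be much smaller than $m_A$ and $m_B$. Since $e_A/m_A\approx\min(1,\ep e_A)$ and $e_B/m_B\approx\min(1,e_B/\omega)$, passing to subsequences also gives the exact range of the expansions of \cite{AH}.

\begin{corollary}\label{cor}
The expansion in \eqref{AHA} holds if and only if
\[
\min\big(\ep\, e_A,\ e_A/\omega+(1-\delta/\delta_c)_+\big)\to0 .
\]
The expansion in \eqref{AHB} holds if and only if $\min(\ep\, e_B,\ e_B/\omega)\to0$.
\end{corollary}

Thus the second hypothesis can be dropped in both \eqref{AHA} and \eqref{AHB}, the first can be weakened, and $N$ may vary freely. For example, let $\Omega=0$ and fix $N$. In the Thomas-Fermi range of \cite{AH}, the condition $g^{10}\omega\ll\ep^4$ of Case (A) becomes $g^2\ll\ep^2\omega$. In Case (B) with $\omega=1$, the condition $g\ll\ep^{-1/6}$ becomes $g\ll\ep^{-3/2}$.

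Outside the Thomas-Fermi regime we determine $\delta_c$ only up to a bounded factor. In Corollary \ref{cor} its exact value is then needed only when $G$ and $\delta$ are both of order $1/\ep$.

Finally, it is asked in \cite[Section 8.5]{AH} whether the minimizer on $N$ sites is $T$-periodic, in which case $E(N,g)=E(1,g/N)$. A failure at large rotation is expected there. We prove that it occurs.

\begin{theorem}\label{thper}
Fix $N\ge2$, and let $\phi_1$ be the normalized ground state of $H_z$ on $\T_1$. Choose $g$ and $\Omega$ so that $\hg\|\phi_1\|_4^4=N$ and $\delta=\frac12$. If $\ep$ is small enough and $\omega$ large enough, then $E(N,g)<E(1,g/N)$, and no minimizer is $T$-periodic.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{slin} collects the facts we need on the linear operators. Section \ref{suniv} contains the estimates valid in all regimes, chiefly an $L^6$ bound which replaces the Sobolev inequality used in \cite{AH}. The inequality behind the constant $2-\sqrt2$ is proved in Section \ref{sLLL}. Cases (A) and (B) are treated in Sections \ref{sA} and \ref{sB}, and Theorem \ref{thper} in Section \ref{sper}.

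\section{The linear model}\label{slin}
\subsection{The transverse oscillator}
We use the variable $\zeta=\sqrt\omega\,(x+iy)$, give $\C$ the measure $d^2\zeta/2\pi$, and rescale $\Psi$ unitarily. Let $Z=\partial_\zeta+\bar\zeta/2$, $\bar Z=\partial_{\bar\zeta}+\zeta/2$, $L=Z^*Z$ and $M=\bar Z^*\bar Z$. The operators $L$ and $M$ commute and have spectrum $\{0,1,2,\dots\}$. Moreover $L+M+1=\frac12(-\Delta_\zeta+|\zeta|^2)$, and $4L+2$, $4M+2$ are magnetic Laplacians. We obtain
\begin{equation}\label{F}
\begin{gathered}
F(\Psi)=\langle\Psi,K\Psi\rangle+\hg\|\Psi\|_4^4,\qquad K=K_\perp+K_z,\\
K_\perp=\delta L+(\omega+\Omega)M,\qquad K_z=H_z-\lambda_1 .
\end{gathered}
\end{equation}
The operator $K$ is nonnegative with compact resolvent, and all the minima above are attained. Note that $K_\perp+\omega$ is $\omega/2$ times a magnetic Laplacian, plus a nonnegative potential.

The lowest Landau level $\LL=\ker M$ has the orthonormal basis $\psi_k=\sqrt{2/k!}\,\zeta^ke^{-|\zeta|^2/2}$, and $Z\psi_k=\sqrt k\,\psi_{k-1}$. The kernel of the projector $P$ on $\LL$ has modulus $2e^{-|\zeta-\zeta'|^2/2}$, so $P$ is bounded on every $L^q$. For functions of $\zeta$ we write $\|u\|$ for the $L^2$ norm, and
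\[
\ell(u)=\langle u,Lu\rangle,\qquad p(u)=\int_\C|u|^4 .
\]
One has $p(\psi_0)=1$ and $p(\psi_1)=\frac12$.

Let $\|u\|=1$ and $\sigma=\int|\zeta|^2|u|^2$. The Cauchy-Schwarz inequality gives $2\sigma\le\int(3\sigma-|\zeta|^2)_+|u|^2\le(\frac92\sigma^3p(u))^{1/2}$, that is
\begin{equation}\label{TF}
p(u)\ge\frac8{9\sigma}.
\end{equation}
Here $\sigma\le2\langle u,(L+M+1)u\rangle$ in general, and $\sigma=\ell(u)+1$ if $u\in\LL$.

\subsection{The first band}
We use the harmonic approximation (\cite{Si}, \cite[Section 3.2]{AH}). The first two Floquet eigenvalues of $H_z$ are $(j-\frac12)\sqrt{\w''(0)}/\ep+o(1/\ep)$, $j=1,2$, uniformly in the quasimomentum. Hence
\begin{equation}\label{band}
\lambda_1\approx1/\ep,\qquad H_z\le C/\ep\ \text{ on }\operatorname{Ran}\Pi,\qquad K_z\ge c_0/\ep\ \text{ on }\ker\Pi .
\end{equation}
Also, $\operatorname{Ran}\Pi$ has a basis of eigenfunctions with $N$ distinct Floquet multipliers.

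On $[-\frac T2,\frac T2]$ we have $\w\approx z^2$, so $\int z^2\phi_1^2\le C\ep$ and $\|\phi_1'\|_2^2\le C/\ep$. It follows that
\begin{equation}\label{phi1}
\|\phi_1\|_1\le C\ep^{1/4},\qquad\|\phi_1\|_\infty\le C\ep^{-1/4},\qquad\|\phi_1\|_4^4\approx\ep^{-1/2}.
\end{equation}

\begin{lemma}\label{Pi}
For $1\le q\le\infty$, the norm of $\Pi$ on $L^q(\T_N)$ is at most $C$.
\end{lemma}
\begin{proof}
We follow the method of Combes and Thomas \cite{CT}. Let $\mathcal H$ be $H^1(\T_N)$ with the norm $(\|f'\|_2^2+\ep^{-1}\|f\|_2^2)^{1/2}$. On the circle $|\lambda-\lambda_1|=\sqrt{\w''(0)}/2\ep$, the resolvent $(H_z-\lambda)^{-1}:\mathcal H'\to\mathcal H$ has norm at most $C$. If $|\varphi'|\le\eta\ep^{-1/2}$ with $\eta\le1$, then $e^\varphi H_ze^{-\varphi}-H_z:\mathcal H\to\mathcal H'$ has norm at most $C\eta$. So the conjugated resolvent is uniformly bounded for a small fixed $\eta$. Dirac masses have norm at most $C\ep^{1/4}$ in $\mathcal H'$. Taking $\varphi=\eta\ep^{-1/2}\operatorname{dist}(\cdot,z')$ and integrating over the circle, we get
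\[
|\Pi(z,z')|\le C\ep^{-1/2}\exp\big(-\eta\operatorname{dist}(z,z')/\sqrt\ep\big).
\]
Schur's test concludes.
\end{proof}

\subsection{A comparison lemma}
\begin{lemma}\label{comp}
Let $\alpha,\beta>0$, $\sigma\ge0$ and $k\in\{1,2\}$. Let $y\ge0$ belong to $H^1(\T_N)$ or to $H^1(\C\times\T_N)$, and assume that $(-\sigma\Delta_\zeta+K_z)y\le y(\alpha-\beta y^k)$ in the weak sense. Then $\beta y^k\le C\alpha$.
\end{lemma}
\begin{proof}
Since $\alpha-\beta y^2\le2\alpha-\sqrt{\alpha\beta}\,y$, we may assume $k=1$, and then $\beta=\alpha$ by scaling $y$. The functional $\langle Y,(K_z-\alpha)Y\rangle+\frac23\alpha\int|Y|^3$ has a negative minimum on $H^1(\T_1)$. This provides a positive $T$-periodic solution of $K_zY=\alpha Y(1-Y)$.

We claim that $Y\le C$. At a maximum point $Y\le1+\lambda_1/\alpha$, which suffices if $\alpha\ge c_0/2\ep$. Let $\alpha<c_0/2\ep$, and integrate over one period. Testing the equation with $\phi_1$ gives $\int Y^2\phi_1=\int Y\phi_1$. By Cauchy-Schwarz, $\int Y\phi_1\le\int\phi_1\le C\ep^{1/4}$. Testing with $Y$ gives $\langle Y,K_zY\rangle\le\alpha\|Y\|_2^2$. By \eqref{band}, $\|Y\|_2^2\le2(\int Y\phi_1)^2\le C\ep^{1/2}$ and $\|Y'\|_2^2\le C\ep^{-1/2}$. The claim follows.

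Now let $h=(y-Y)_+$. We subtract the equation for $Y$ from the inequality for $y$ and test with $h$. This gives
\[
\langle h,(K_z+\alpha Y-\alpha)h\rangle+\alpha\int yh^2\le0 .
\]
The operator $K_z+\alpha Y-\alpha$ is nonnegative, because it annihilates $Y>0$. Hence $h=0$.
\end{proof}

\section{Universal estimates}\label{suniv}
\subsection{Proof of Proposition \ref{size}}
\paragraph{Case (A).} The test function $\phi_1/\sqrt N$ gives $e_A\le CG$. Equal bumps of width $s\le T/2$ in the $N$ wells give $e_A\le C(s^{-2}+s^2\ep^{-2}+G\sqrt\ep/s)$. When $\ep G\ge1$ we take $s=\min(T/2,\sqrt\ep(\ep G)^{1/3})$, and the upper bound follows.

Conversely, $\int\w\phi^2\le\ep^2(\lambda_1+e_A)$. So half of the mass of $\phi$ lies in a set of measure at most $CN\min(1,\sqrt{\ep+\ep^2e_A})$. By Cauchy-Schwarz, $e_A\ge cG\sqrt\ep$ and $e_A\sqrt{1+\ep e_A}\ge cG$. This gives the lower bound.

\paragraph{Case (B).} Let $u=n^{-1/2}\sum_{k<n}\pm\psi_k$, with independent random signs. Since $\sum_k|\psi_k|^2=2$, we have $\Ex\,p(u)\le3\int(\Ex|u|^2)^2\le6/n$. The test function $u\,\phi_1/\sqrt N$ gives $e_B\le(n-1)\delta+CG/n$, and we take $n=\lceil\sqrt{G/\delta}\,\rceil$.

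Conversely, a minimizer satisfies $\int\w|\Psi|^2\le C\ep$ and $\int|\zeta|^2|\Psi|^2\le2(1+e_B/\delta)$. Half of its mass lies in a set of measure at most $CN\sqrt\ep\,(1+e_B/\delta)$. Hence $e_B(1+e_B/\delta)\ge cG$, as required.

\paragraph{The interaction energies.} The estimates just proved give a constant $\lambda>1$ such that $e_A(\lambda\hg)\ge2e_A(\hg)$. Since $e_A(\lambda\hg)\le e_A(\hg)+(\lambda-1)I_A$, we get $I_A\approx e_A$. The same argument gives $I_B\approx e_B$. Finally $\kappa\ge I_A$, while Lemma \ref{comp}, applied to
\begin{equation}\label{ELA}
K_z\phi+2\hg\phi^3=(e_A+I_A)\phi,
\end{equation}
gives $\kappa\le Ce_A$. \qed

\subsection{An $L^6$ bound for the minimizers}
\begin{proposition}\label{L6}
Every normalized minimizer $\Psi$ of $F$ satisfies $\hg\|\Psi\|_6^3+\|K\Psi\|_2\le Ce$.
\end{proposition}
The difficult case is $e\ll\omega$, where the maximum principle alone is too weak. A similar difficulty is met in superconductivity near the second critical field \cite{FH}.

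\begin{proof}
We have $K\Psi+2\hg|\Psi|^2\Psi=\nu\Psi$ with $e\le\nu\le2e$, and $\Psi$ lies in the domain of $K$ because $H^1\subset L^6$. So it is enough to prove $\hg^2\|\Psi\|_6^6\le Ce^2$.

\emph{Step 1: the maximum principle.} By Kato's inequality,
\[
\big(-\tfrac\omega2\Delta_\zeta+K_z\big)|\Psi|\le|\Psi|\,(\nu+\omega-2\hg|\Psi|^2).
\]
Lemma \ref{comp} gives
\begin{equation}\label{Linf}
\hg\|\Psi\|_\infty^2\le C(\nu+\omega).
\end{equation}
Since $\hg\|\Psi\|_4^4\le e$, we are done if $\nu\ge\omega$. We now assume $\nu<\omega$, and write $u=P\Psi$ and $v=P^\perp\Psi$, where $P^\perp=1-P$.

\emph{Step 2: the local mass.} We claim that, for all $\zeta_0$ and $z$,
\begin{equation}\label{loc}
\hg\int_{|\zeta-\zeta_0|<1}|\Psi(\cdot,z)|^2\le C\nu .
\end{equation}
Let $S$ be a bounded operator from $L^2(\C)$ to a Hilbert space, and let $f(z)=\|S\Psi(\cdot,z)\|$. Kato's inequality for vector-valued functions of $z$ gives
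\begin{equation}\label{kato}
K_zf\le\nu f-f^{-1}\operatorname{Re}\big\langle S^*S\Psi,\ K_\perp\Psi+2\hg|\Psi|^2\Psi\big\rangle_{L^2(\C)},
\end{equation}
where the last term is read as $0$ when $f=0$.

If $\delta\ge\nu$, we take $S=1$. Put $k=f^{-2}\langle\Psi,(L+M+1)\Psi\rangle_{L^2(\C)}$. By \eqref{TF}, the scalar product in \eqref{kato} is at least
\[
f^2\Big(\nu(k-1)+\frac{8\hg f^2}{9k}\Big)\ge f^2\big(\sqrt{\nu\hg}\,f-\nu\big).
\]
Lemma \ref{comp} gives $\hg f^2\le C\nu$, hence \eqref{loc}.

If $\delta<\nu$, we take $\chi=e^{-\eta|\zeta-\zeta_0|}$ and $S\Psi=(\chi u,\chi v)$, where $\eta\le1$ is a small absolute constant. Schur's test and the Gaussian decay of the kernel of $P$ give
\begin{equation}\label{comm}
\|\chi^sP\chi^{-s}-P\|_{L^q\to L^q}\le C\eta\qquad(|s|\le2,\ 1\le q\le\infty).
\end{equation}
In particular $f\approx\|\chi\Psi\|$ and $\|P\chi v\|\le C\eta\|\chi v\|$. Since $K_\perp$ commutes with $P$ and equals $\delta L$ on $\LL$, the localization formula for magnetic Laplacians yields
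\begin{align*}
\operatorname{Re}\langle\chi^2u,K_\perp u\rangle&\ge-\tfrac14\delta\eta^2\|\chi u\|^2\ge-\nu f^2,\\
\operatorname{Re}\langle\chi^2v,K_\perp v\rangle&\ge\omega\|P^\perp\chi v\|^2-\tfrac12\omega\eta^2\|\chi v\|^2\ge0 .
\end{align*}
Next, $S^*S=P\chi^2P+P^\perp\chi^2P^\perp$. By \eqref{comm}, the operator $B=\chi^{-3/2}S^*S\chi^{-1/2}$ equals $1+O(\eta)$ on $L^4$. With $h=\chi^{1/2}\Psi$ we obtain
\[
\operatorname{Re}\langle S^*S\Psi,|\Psi|^2\Psi\rangle=\operatorname{Re}\langle Bh,|h|^2h\rangle\ge\tfrac12\int\chi^2|\Psi|^4\ge cf^4 .
\]
Thus $K_zf\le f(2\nu-c\hg f^2)$, and Lemma \ref{comp} gives \eqref{loc} again.

\emph{Step 3: conclusion.} By \eqref{loc} and the decay of the kernel of $P$, we have $\hg\|u\|_\infty^2\le C\nu$. Also $\hg\|u\|_4^4\le Ce$. Hence $\hg^2\|u\|_6^6\le Ce^2$, and \eqref{loc} holds for $v$ as well.

On each unit square of $\C$ we use $\int|v|^4\le C\int|v|^2\int(|\nabla_\zeta|v||^2+|v|^2)$. We sum over the squares, integrate in $z$ and apply the diamagnetic inequality. Since $M\ge1$ on $\ker P$, we get
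\[
\hg\|v\|_4^4\le C\nu\,\langle v,(4M+3)v\rangle\le C\nu e/\omega .
\]
By \eqref{Linf}, $\hg\|v\|_\infty^2\le C\omega$. Hence $\hg^2\|v\|_6^6\le Ce^2$.
\end{proof}

\subsection{Projecting below a gap}
\begin{proposition}\label{proj}
Let $(R,\gamma)$ be one of $(P,\omega)$, $(\Pi,1/\ep)$ and $(P\Pi,\min(\omega,1/\ep))$. Let $e_R$ be the minimum of $F$ over the normalized states of $\operatorname{Ran}R$. Then
\[
0\le e_R-e\le C\,e_R\,e/\gamma .
\]
\end{proposition}
\begin{proof}
We may assume that $e/\gamma$ is small. Let $\Psi$ be a minimizer and $v=\Psi-R\Psi$. The projector $R$ commutes with $K$, and $K\ge c\gamma$ on $\ker R$. So Proposition \ref{L6} gives $\|v\|_2\le Ce/\gamma$. By convexity, $|R\Psi|^4\le|\Psi|^4+4|R\Psi|^3|v|$. Since $R$ is uniformly bounded on $L^6$ (Lemma \ref{Pi}),
\[
e_R(1-\|v\|_2^2)^2\le F(R\Psi)\le e+C\hg\|\Psi\|_6^3\|v\|_2\le e+Ce^2/\gamma.\qedhere
\]
\end{proof}

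\section{A sharp inequality in the lowest Landau level}\label{sLLL}
\subsection{Main result}
\begin{theorem}\label{thLLL}
For $\frac14\le s<\frac12$, the function $\psi_1$ is, up to a phase, the only minimizer of $p+s\ell$ on the unit sphere of $\LL$. Moreover, for all $u\in\LL$,
\begin{equation}\label{sharp}
\sqrt{p(u)}+\Big(1-\frac1{\sqrt2}\Big)\ell(u)\ge\|u\|^2,
\end{equation}
with equality for $\psi_0$ and $\psi_1$.
\end{theorem}
G\'erard, Germain and Thomann \cite{GGT} showed that $\psi_1$ is a strict local minimizer for $\frac5{32}<s<\frac12$. Schwinte \cite{Sc} showed that it is the global minimizer for $s$ in a non-explicit interval $]s_0,\frac12[$. We need an explicit interval to obtain \eqref{sharp}.

\subsection{Proof of Theorem \ref{thLLL}}
We start from the two-body description of $p$ used in \cite{LS}. Let $u\in\LL$ with $\|u\|=1$, and write $p=p(u)$, $\ell=\ell(u)$. We denote by $\langle\cdot\rangle$ the expectation in $\Phi=u\otimes u$.

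Put $Z_\pm=(Z_1\pm Z_2)/\sqrt2$ and $L_\pm=Z_\pm^*Z_\pm$. These are the operators $Z$ and $L$ in the variables $\zeta_\pm=(\zeta_1\pm\zeta_2)/\sqrt2$, and $L_++L_-=L_1+L_2$. Let $P_0$ be the projector on $\ker L_-$. Restriction to $\zeta_-=0$ shows that
\[
\langle f\otimes h,P_0\Phi\rangle=\int\bar f\,\bar h\,u^2\qquad(f,h\in\LL).
\]
In particular $p=\langle P_0\rangle$. On symmetric functions $L_-$ has only even eigenvalues, so $P_0\ge1-\frac12L_-$ there. As $\langle L_\pm\rangle=\ell\pm|\langle u,Zu\rangle|^2$, we recover the known bounds (see \cite{LS,Sc})
\begin{equation}\label{known}
1-\ell/2\le p\le1 .
\end{equation}

Now let $u$ minimize $p+s\ell$. It exists by compactness, and it satisfies
\[
2P(|u|^2u)+sLu=(2p+s\ell)u .
\]
In particular $Lu\in L^2$. Let $V=\|Lu\|^2-\ell^2\ge0$. The scalar product of the equation with $Lu$ gives
\[
2p\ell=sV+\langle P_0(L_1+L_2)\rangle=sV+\langle P_0L_+\rangle\ge sV+\langle L_+\rangle-\tfrac12\|Z_+Z_-\Phi\|^2 .
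\]
Since $Z_+Z_-=\frac12(Z_1^2-Z_2^2)$, we have
\[
\|Z_+Z_-\Phi\|^2=\tfrac12\big(\|Z^2u\|^2-|\langle u,Z^2u\rangle|^2\big)\le\tfrac12(V+\ell^2-\ell).
\]
Therefore
\begin{equation}\label{key}
2p\ell\ge\tfrac14\ell(5-\ell)+(s-\tfrac14)V .
\end{equation}
Comparison with $\psi_1$ gives $p+s\ell\le\frac12+s$, so $\ell\ge1$ by \eqref{known}. Then \eqref{key} gives
\[
p+s\ell\ge\tfrac12+s+(s-\tfrac18)(\ell-1)+(s-\tfrac14)\frac V{2\ell}.
\]
Hence $\ell=1$ and $p=\frac12$. If $s>\frac14$ we also get $V=0$, so $u$ is a multiple of $\psi_1$. A minimizer for $s=\frac14$ has $\ell=1$ and $p=\frac12$, so it is also a minimizer for $s=\frac13$. This proves the first assertion.

By homogeneity, it remains to prove $\sqrt p\ge1-\beta\ell$ when $\|u\|=1$, where $\beta=1-1/\sqrt2$. For $\ell\in[0,1]$ we use $p\ge1-\ell/2$. For $\ell\in[1,2]$ we use $p\ge(3-\ell)/4$, which is the case $s=\frac14$. The square roots of these bounds are concave in $\ell$, so it suffices to check $\ell=0,1,2$, which is immediate. For $\ell\in[2,4]$, \eqref{TF} gives $p\ge\frac8{45}>(1-2\beta)^2$. For $\ell\ge4$ we have $1-\beta\ell<0$. \qed

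\section{Study of Case (A): the longitudinal model}\label{sA}
\subsection{Main result}
In view of Proposition \ref{proj}, the remaining work takes place in the lowest Landau level.

\begin{proposition}\label{propA}
Assertion (i) of Theorem \ref{thA} holds. Moreover, for each $\eta\in\,]0,\frac12]$ there is $c_\eta>0$, depending only on $\eta$ and $\w$, such that
\begin{equation}\label{gain}
e_L(\delta)\le(1-c_\eta)\,e_A\qquad\text{if }\delta\le(1-\eta)\delta_c .
\end{equation}
\end{proposition}
We first deduce the theorem. The proposition is proved in the three subsections that follow.

\subsection{Proof of Theorem \ref{thA}}
For $0\le s\le\frac12$, the test function $\sqrt{1-s}\,\psi_0(\sqrt{1-s}\,\zeta)\phi(z)$ has energy $e_A-sI_A+\frac{\omega s^2}{2(1-s)}$. Choosing $s=\frac12\min(1,I_A/\omega)$ gives
\begin{equation}\label{dil}
e_A-e\ge c\,e_A\min(1,e_A/\omega).
\end{equation}
The function $e_L$ is nonnegative, nondecreasing and concave. Hence $e_L(\delta)\ge e_A\min(1,\delta/\delta_c)$, and Proposition \ref{proj} with $R=P$ gives
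\begin{equation}\label{upA}
\frac{e_A-e}{e_A}\le\Big(1-\frac\delta{\delta_c}\Big)_++C\,\frac{e_A}\omega .
\end{equation}
If $\delta\ge\delta_c$, then $e_A\le C\delta\le C\omega$, so (ii) follows from \eqref{dil} and \eqref{upA}. In (iii), sufficiency follows from \eqref{upA}. Condition $(Aa)$ is necessary by \eqref{dil}, and $(Ab)$ is necessary by \eqref{gain}. \qed

\subsection{Splitting of the energy}
We use the decoupling of Lassoued and Mironescu \cite{LM}. Let $\rho=\hg\phi^2\le\kappa$. For $u:\T_N\to\LL$, set $m(u)=\int\phi^2\|u\|^2dz$, $I(u)=\int\rho\,\phi^2p(u)\,dz$ and
\begin{equation}\label{D}
D_\delta(u)=\int\phi^2\Big(\tfrac12\|u'\|^2+\delta\,\ell(u)+\rho\,\big(p(u)-2\|u\|^2+1\big)\Big)dz .
\end{equation}
Equation \eqref{ELA} gives $F(\phi u)=D_\delta(u)+(e_A+I_A)\,m(u)-I_A$. So $F(\phi u)=e_A+D_\delta(u)$ for normalized states. For any $u$ with $m=m(u)>0$, the test function $\phi u/\sqrt m$ gives
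\begin{equation}\label{norm}
m\,(e_L(\delta)-e_A)\le D_\delta(u)+(m-1)\big(I_A-I(u)/m\big).
\end{equation}
For a scalar function $\alpha$,
\begin{equation}\label{D0}
D_\delta(\alpha\psi_0)=\int\phi^2\big(\tfrac12|\alpha'|^2+\rho\,(|\alpha|^2-1)^2\big)\ge0 .
\end{equation}
This shows that the positive minimizer $\phi$ is unique. It is therefore even and $T$-periodic, and $\phi'=0$ on $\frac T2\mathbb Z$.

By \eqref{sharp},
\[
p(u)-2\|u\|^2+1\ge2\big(\sqrt{p(u)}-\|u\|^2\big)\ge-(2-\sqrt2)\,\ell(u).
\]
Hence $D_\delta\ge0$ when $\delta\ge(2-\sqrt2)\kappa$. On the other hand $D_\delta(\psi_1)=\delta-\frac12I_A$. This proves
\begin{equation}\label{dc}
\tfrac12I_A\le\delta_c\le(2-\sqrt2)\kappa .
\end{equation}

To prove \eqref{gain}, it suffices to show that every sequence of parameters with $\delta=(1-\eta)\delta_c$ has a subsequence along which
\begin{equation}\label{goal}
\limsup\,(e_L(\delta)-e_A)/\kappa<0 .
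\end{equation}
We may assume that $\ep G$ either tends to infinity or stays bounded. In the rest of this section, constants may depend on $\eta$ and on the sequence. They do not depend on an auxiliary small number $\theta>0$, which is fixed when we take limits.

We shall twice use the following criterion. Suppose that for each small $\theta$ we can find $u$ such that
\begin{equation}\label{patch}
\sup_z\|u(z)\|\le C,\qquad\int_{\{u\ne\psi_0\}}\phi^2\le C\theta,\qquad D_\delta(u)\le(-c\theta+C\theta^2+o(1))\kappa .
\end{equation}
Then $|m-1|\le C\theta$ and $|I(u)-I_A|\le C\theta\kappa$. The last term of \eqref{norm} is thus at most $C\theta^2\kappa$, and \eqref{goal} follows by taking $\theta$ small.

\subsection{The Thomas-Fermi case}
Assume $\ep G\to\infty$. Then $\mu_A\approx e_A$ and $\ep\mu_A\to\infty$. We prove \eqref{goal} under the weaker hypothesis $\delta\le(1-\eta)(2-\sqrt2)\kappa$. With \eqref{dc}, this also gives $\delta_c\sim(2-\sqrt2)\kappa$. We place a vortex only in the densest slices, as in the physical picture of \cite{MPC}.

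The equation $H_z\phi+2\rho\phi=\mu_A\phi$, at a maximum of $\phi$, gives $2\kappa\le\mu_A$. Let $s=\theta\min(1,\ep\sqrt{\mu_A})$, so that $s^2\mu_A\to\infty$. Given $|z_0|\le s$, put $h(z)=\cos(\pi(z-z_0)/2s)$, and let $z_1$ maximize $h/\phi$ on $[z_0-s,z_0+s]$. Then $\phi(z_0)\ge\phi(z_1)$, and $\phi''/\phi\ge h''/h$ at $z_1$. Hence
\[
2\rho(z_0)\ge2\rho(z_1)\ge\mu_A-\ep^{-2}\w(z_1)-\frac{\pi^2}{8s^2}\ge(1-C\theta^2-o(1))\,\mu_A .
\]
Since $\theta$ is arbitrary, $2\kappa\sim\mu_A$.

Let $d(z)=\operatorname{dist}(z,T\mathbb Z)$. Proposition \ref{size} gives $\min(\mu_A,\ep\mu_A^{3/2})\approx\hg/N$. So $\phi^2\approx\theta/(Ns)$ on $\{d\le s\}$. We take $u=2^{1/4}\psi_1$ where $d\le(1-\theta)s$, $u=\psi_0$ where $d\ge s$, and $u$ affine in between.

The first region has $\phi^2$-mass of order $\theta$. There the bracket in \eqref{D} equals
\[
\sqrt2\,\big(\delta-(2-\sqrt2)\rho\big),
\]
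which is eventually at most $-c\kappa$ if $\theta$ is small. The intermediate region has mass at most $C\theta^2$, and there the bracket is at most $C\kappa+C(\theta s)^{-2}=(C+o(1))\kappa$. So \eqref{patch} holds.

\subsection{The Weak Interaction case}
Assume that $\ep G$ is bounded, so that $\kappa\approx G$ and $\mu_A\le C/\ep$. Let $\delta'=(1-\eta/2)\delta_c$. Then $\delta\ge c\kappa$ and $\delta'-\delta\ge c\kappa$. By definition of $\delta_c$, there is $u$ with $m(u)=1$ and $D_{\delta'}(u)<0$. It may carry very little angular momentum, so we have to amplify it.

Let $\Lambda=\kappa\int_{\T_N}\phi^{-2}$. After extraction, we are in one of two situations.
\begin{itemize}
\item[(a)] $N$ or $\Lambda$ is bounded. We then set $J=\T_N$.
\item[(b)] $N\to\infty$ and $\Lambda\to\infty$. We then choose a half period $J$ whose contribution to $D_{\delta'}(u)$ is negative. By symmetry we may assume $J=[0,T/2]$.
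\end{itemize}

\subsubsection{Amplification by random rotations}
In this step all integrals, including those in $D$ and $I$, are taken over $J$. We put $m_J=\int_J\phi^2$, which is $1$ in (a) and $1/2N$ in (b).

Write $u=\alpha\psi_0+v$ with $v(z)\perp\psi_0$, and let $t=\int\phi^2\|v\|^2$. By \eqref{D0}, $t>0$. For independent uniformly distributed angles $\vartheta_j$, set
\[
u_n=\alpha\psi_0+\sum_{j=1}^nv_j,\qquad v_j=e^{i\vartheta_jL}v .
\]
The $v_j$ are rotated copies of $v$ and have mean zero. Averaging over rotations and using convexity, we see that $p(u)$ and $p(u_n)$ are at least $|\alpha|^4$. So $D_{\delta'}(u)<0$ implies
\begin{equation}\label{three}
D_{\delta'}(\alpha\psi_0)+\tfrac12\int\phi^2\|v'\|^2+\big(I(u)-I(\alpha\psi_0)\big)\le2\kappa t,
\end{equation}
where the three terms on the left are nonnegative.

Let $f=\|v\|$, so that $\int\phi^2f'^2\le4\kappa t$. We claim that
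\begin{equation}\label{sup}
\sup_J\rho f^2\le C\kappa t/m_J .
\end{equation}
If $\Lambda$ is bounded, this follows from $\sup f\le\sqrt t+\int|f'|\le\sqrt t+2\sqrt{\Lambda t}$. In the other cases $N\le C/m_J$. Since $\phi'$ vanishes on the boundary of $J$, equation \eqref{ELA} gives
\[
\int|(\phi f)'|^2\le\int\phi^2f'^2+2\mu_At\le Ct/\ep .
\]
Hence $\hg\sup(\phi f)^2\le C\hg t/\sqrt\ep=CNGt$, which is \eqref{sup}.

Now expand $\Ex|u_n|^4$. A term vanishes if some index $j$ occurs in it exactly once. The terms with a single index are computed by the rotation invariance of $p$. Those with two indices contribute at most $3n(n-1)\Ex|v_1|^4$. Since $p(v)\le f^4$ by \eqref{known}, we get from \eqref{sup}
\begin{equation}\label{EI}
\Ex\,I(u_n)\le I(\alpha\psi_0)+n\big(I(u)-I(\alpha\psi_0)\big)+C\kappa\,n(n-1)t^2/m_J .
\end{equation}
In expectation, the terms of $D_\delta$ which are quadratic in $v$ are multiplied by $n$. Also $D_\delta(u)\le-(\delta'-\delta)t$, because $\ell(v)\ge\|v\|^2$. With \eqref{D0} we obtain
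\begin{equation}\label{ED}
\Ex\,D_\delta(u_n)\le-\kappa\,nt\,\big(c_1-C_1(n-1)t/m_J\big).
\end{equation}

\subsubsection{Situation (a)}
We have $e_L(\delta)-e_A\le D_\delta(u)\le-c\kappa t$, so we may assume $t\to0$. Take $n=\lfloor\theta/t\rfloor$. Then $m=m(u_n)=1-t+X$, where $X=\int\phi^2\|\sum_jv_j\|^2$. The same expansion gives $\Ex X=nt\le\theta$ and $\Ex X^2\le3\theta^2$.

Let $I_0=I(\alpha\psi_0)$. By \eqref{D0} and \eqref{three}, $|\sqrt{I_0}-\sqrt{I_A}|^2\le2\kappa t$, so $I_0=I_A+o(\kappa)$. Moreover $I(u_n)\ge I_0$, and $\Ex\,I(u_n)\le C\kappa$ by \eqref{three} and \eqref{EI}. Treating $m\ge1$ and $m<1$ separately, we find
\[
(m-1)\Big(I_A-\frac{I(u_n)}m\Big)\le X|I_A-I_0|+X^2I_0+\frac t{1-t}\,I(u_n).
\]
The right hand side has expectation at most $(C\theta^2+o(1))\kappa$. We take the expectation of \eqref{norm} and use \eqref{ED}:
\[
(e_L(\delta)-e_A)\,\Ex\,m\le(-c_1\theta+C\theta^2+o(1))\kappa .
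\]
As $1\le\Ex\,m\le2$, this gives \eqref{goal}.

\subsubsection{Situation (b)}
Let $n$ be the smallest integer larger than $c_1m_J/(2C_1t)$. By \eqref{ED}, some realization $U$ of $u_n$ satisfies $D_\delta(U)\le-c\kappa/N$ on $J$.

We may assume $\|U(z)\|\le C$. Indeed, for a unit vector $\psi\in\LL$, the function $\lambda\mapsto\delta\ell(\psi)\lambda+\rho\,(p(\psi)\lambda^2-2\lambda)$ is nondecreasing for $\lambda\ge C$. This is clear if $\delta\ell(\psi)\ge2\kappa$, and otherwise $p(\psi)\ge c$ by \eqref{TF}. So the radial projection on a large ball of $\LL$, which is $1$-Lipschitz, does not increase $D_\delta$. It follows that
\begin{equation}\label{kinU}
\int_J\phi^2\big(\|U'\|^2+\delta\ell(U)\big)\le C\kappa/N .
\end{equation}

Extend $U$ to an even $T$-periodic function. Let $\chi$ be equal to $1$ on $\lfloor\theta N\rfloor$ consecutive periods. On each side, let it decrease to $0$ across $\lceil\theta^2N\rceil$ periods, with $|\chi'|$ proportional to $\phi^{-2}$. Then
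\[
\int_{\T_N}\phi^2\chi'^2\le\frac{2\kappa}{\theta^2\Lambda}=o(\kappa).
\]
Consider $\psi_0+\chi(U-\psi_0)$ on $\T_N$. The periods where $\chi=1$ contribute at most $-c\theta\kappa$ to $D_\delta$. By \eqref{kinU}, the transition periods contribute at most $(C\theta^2+o(1))\kappa$. So \eqref{patch} holds, and Proposition \ref{propA} is proved. \qed

\section{Study of Case (B): the transverse model}\label{sB}
We prove Theorem \ref{thB}. The upper bound on $e_B-e$ is Proposition \ref{proj} with $R=\Pi$. For the lower bound we stretch a minimizer $\Psi$ of the reduced problem inside each well.

Let $\xi(z)=\frac T{2\pi}\sin\frac{2\pi z}T$ and $h(z)=z+t\xi(z)$, with $|t|\le\frac12$. Define a unitary operator $U_t$ on $L^2(\T_N)$ by $(U_tf)\circ h=h'^{-1/2}f$. It does not change the transverse energy.

\paragraph{The longitudinal energy.} We have
\[
q_t(f):=\langle U_tf,H_zU_tf\rangle=\int\Big(\frac1{2h'^2}\Big|f'-\frac{h''}{2h'}f\Big|^2+\frac{\w(h)}{\ep^2}|f|^2\Big)dz .
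\]
Since $\xi^2\le C\w$, \eqref{band} gives $|\partial_t^2q_t(f)|\le C\ep^{-1}\|f\|_2^2$ for $f\in\operatorname{Ran}\Pi$.

The form $\partial_tq_t|_{t=0}$ is invariant under translation by $T$. It is therefore diagonal in the Floquet basis of $\operatorname{Ran}\Pi$. Its diagonal entries vanish, because eigenfunctions are critical points of $q_0$ on the unit sphere. So the form vanishes on $\operatorname{Ran}\Pi$, and the longitudinal energy of $\Psi$ increases by at most $Ct^2/\ep$.

\paragraph{The interaction.} Let $b=(1-\xi')^{1/4}$. Since $b^4\le C\w$, \eqref{band} and Cauchy-Schwarz show that $b\Pi$ has norm at most $C\ep^{1/4}$ on $L^2$. Its norm on $L^\infty$ is at most $C$ by Lemma \ref{Pi}. By interpolation,
\[
\int(1-\xi')|\Psi|^4\le C\ep^{1/2}\int|\Psi|^4\le\tfrac12\int|\Psi|^4 .
\]
Hence, for $0\le t\le\frac18$,
\[
\hg\int|U_t\Psi|^4=\hg\int\frac{|\Psi|^4}{1+t\xi'}\le\big(1-\tfrac t2+2t^2\big)I_B\le\big(1-\tfrac t4\big)I_B .
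\]

Altogether $e\le e_B-\frac14tI_B+Ct^2/\ep$. Since $I_B\approx e_B$, the choice $t=c\min(1,\ep e_B)$ with $c$ small gives $e_B-e\ge c\,e_B\min(1,\ep e_B)$. \qed

\section{The $(NT)$-periodic and the $T$-periodic problems}\label{sper}
We prove Theorem \ref{thper}. Let $\ep\to0$ and $\omega\to\infty$.

Consider first one site, with coupling $g/N$. For a normalized $u\in\LL$, the energy of $u\,\phi_1$ is $\frac12\ell(u)+p(u)$. Its minimum is $1$ by \eqref{known}. Proposition \ref{proj} with $R=P\Pi$ then gives
\[
E(1,g/N)-\omega-\lambda_1\to1 .
\]

For $N$ sites, let $\chi$ be a fixed cut-off supported in $]-\frac T2,\frac T2[$ and equal to $1$ near $0$. Put $\varphi=\chi\phi_1/\|\chi\phi_1\|_2$. From $\int z^2\phi_1^2\le C\ep$ and \eqref{phi1} we get
\[
\langle\varphi,K_z\varphi\rangle\le C\int\chi'^2\phi_1^2\le C\ep,\qquad\|\varphi\|_4^4=(1+O(\ep))\|\phi_1\|_4^4 .
\]
We use the test function $\sum_{j=0}^{N-1}\sqrt{m_j/N}\,u_j(\zeta)\varphi(z-jT)$. On one site we put a vortex and some extra mass: $u_0=\psi_1$ and $m_0=\frac76$. On the other sites, $u_j=\psi_0$ and $m_j=1-\frac1{6(N-1)}$. The value of $F$ tends to
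\[
\frac1N\sum_j\Big(\tfrac12m_j\ell(u_j)+m_j^2p(u_j)\Big)=1+\frac1N\Big(-\frac5{72}+\frac1{36(N-1)}\Big)\le1-\frac1{24N}.
\]
Hence $E(N,g)<E(1,g/N)$ for small $\ep$ and large $\omega$.

If a normalized $\Psi$ is $T$-periodic, then $\sqrt N\,\Psi$ is normalized on one site and has the same energy for the coupling $g/N$. So $Q(\Psi)\ge E(1,g/N)$, and $\Psi$ is not a minimizer. \qed

\end{document}
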